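# Exact low-temperature hysteresis loops and compensation behaviors of the mixed spin-1 and spin-2 hexagonal Ising nanowire

Claude

*Autonomous unpublished manuscript*

**Abstract**

The hysteresis loops of the hexagonal Ising nanowire with a spin-1 core and a spin-2 shell are derived from its Glauber dynamics, with no decoupling approximation. The wire is long but finite, the field is swept at rate 1/τ, and T → 0 with T ln τ fixed. For an easy-axis crystal field above an explicit threshold, the switching fields are obtained for arbitrary exchange strengths and both signs of the interlayer coupling. They give exact criteria for square, two-step, triple and negative-remanence loops. Hysteresis disappears at T ln τ = 64J_S + 2J_C + 12|J₁|. We also prove that a wire with a pinned core has a compensation temperature, and bound it from both sides. An N-type curve reported earlier is shown to be incompatible with effective-field theory itself.

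## 1. Introduction

Mixed spin Ising systems are basic models of ferrimagnets, and their core-shell versions are widely used for nanowires. Ertaş [1] treated the mixed spin-1 and spin-2 hexagonal Ising nanowire (HIN) by effective-field theory (EFT), finding single and double loops and several types of magnetization curve at selected parameters. The same system has been studied further by EFT [2] and by Monte Carlo simulation [3]. Triple loops have been found numerically in related core-shell systems [4, 5].

A wire of finite cross-section has no equilibrium hysteresis at T > 0. This is a consequence of the absence of phase transitions, which was stressed in transfer-matrix studies of the spin-(1/2, 1) HIN [6]. Its true loops are therefore kinetic and depend on the sweep rate. Loops have been derived for athermal Blume–Capel models [7], and rigorous nucleation theory exists for planar models in a constant field [8, 9]. Nucleation at the end of a wire is known in micromagnetics [10]. The rule that switching occurs when a barrier equals T ln τ is standard phenomenology [11].

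We know of no exact determination of the thermally activated loops of a core-shell Ising wire. Here we obtain them for the Hamiltonian of Ref. [1], in a range that includes the couplings used there to study the effect of temperature.

Section 2 gives the formalism, Section 3 the results, and Section 4 a summary. The lemmas are proved in the Appendix.

## 2. Formalism

### 2.1. Model and dynamics

The wire has L ≥ 4 layers and free ends. Each layer is a ring of six spins S ∈ {0, ±1, ±2} around one spin σ ∈ {0, ±1}, and corresponding sites of adjacent layers are coupled:

$$H=-J_S\sum_{\langle ij\rangle}S_iS_j-J_C\sum_{\langle mn\rangle}\sigma_m\sigma_n-J_1\sum_{\langle im\rangle}S_i\sigma_m-D\Big(\sum S_i^2+\sum\sigma_m^2\Big)-h\Big(\sum S_i+\sum\sigma_m\Big).\tag{1}$$

As in [1], J_S = J_C(1+Δ_S), r = J₁/J_C, β = 1/T and M_T = (6M_S+M_C)/7. We take J_S, J_C > 0 and J₁ ≠ 0. Except in Section 3.2, we assume

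$$D\ge\max\{J_S,\;J_C,\;|J_1|/2\}.\tag{2}$$

Each spin is redrawn at rate one from its conditional Gibbs distribution (heat-bath dynamics). The ascending branch starts from negative saturation at a large negative field, with dh/dt = 1/τ. The descending branch follows by spin reversal. At fixed L we take the limit

$$T\to0,\qquad T\ln\tau\to W>0.\tag{3}$$

A *path* is a sequence of single-spin changes. We use two properties of a configuration η:

- η is *stable* if every other configuration reachable from it by a path with H ≤ H(η)+W has energy greater than H(η).
- η is *attracting* if it is the unique ground state and every configuration ξ is joined to it by a path with H < H(ξ)+W.

A unique ground state is always stable.

**Lemma 1.** *In the limit (3) the following hold, also when one sublattice is frozen.*

*(a) Let η be stable throughout a compact field interval. If the wire is in η at some time in that interval, it is in η at any given later time in the interval with probability tending to one, uniformly in both times.*

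*(b) If η is attracting at the field h, its probability at that field tends to one.*

### 2.2. The energy landscape

Put ε = sgn J₁ and

$$a=8J_S,\quad b=2J_C,\quad g=4|J_1|,\quad u=4h,\quad v=2\varepsilon h,\quad x=u-g.$$

Thus a, b and g are the costs of broken shell, core and interface bonds.

Give each shell spin the occupancy (S+2)/4 and each core spin the occupancy (εσ+1)/2. Let E be the energy measured from the *empty* state, in which all occupancies are 0. In the *full* state they are all 1. All couplings are ferromagnetic in these variables. Hence, with sitewise maximum ∨ and minimum ∧,

$$E(X\vee Y)+E(X\wedge Y)\le E(X)+E(Y).\tag{4}$$

Define p(0) = 0 and p(n) = n+2 for 1 ≤ n ≤ 5. For 6 ≤ n ≤ 6L−6, let p(n) = 6 if 6 divides n, and p(n) = 8 otherwise. Finally let p(6L−n) = p(n). For integer c set

$$U(n,c)=a\,p(n)+b\,\mathbf 1_{0<c<L}+g|n-6c|-un-vc,\tag{5}$$

$$U(n,c+\tfrac12)=\tfrac12[U(n,c)+U(n,c+1)]+D.$$

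This is the energy obtained by reversing n shell spins, ring after ring and each ring along an arc, and filling the core from the same end to total occupancy c.

A *route* is a sequence of points (n,c) with steps n → n+1, c → c+½, or c → c+1 from integer c. Its *height* is the largest energy on it. Every route is realized by a path with E = U.

**Lemma 2.** *(a) If all shell spins are ±2, n of them are +2, and the total core occupancy is c, then E ≥ U(n,c).*

*(b) If the empty state is not stable, there is a route of height at most W from (0,0) to another point with U ≤ 0.*

On the cell k ∈ {0,…,6}, θ ∈ {0,½,1}, define

$$e(k,\theta)=2a\,\mathbf 1_{0<k<6}-xk+\theta(6g-v-2gk)+D\,\mathbf 1_{\theta=1/2},\qquad f=e+ak+b\theta.\tag{6}$$

Both functions are concave in each variable separately. In the first layer U = f. For 1 ≤ m ≤ L−2,

$$U(6m+k,m+\theta)=w_m+e(k,\theta),\qquad w_m=6a+b-m(6u+v).$$

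Let N₁ and P be the least heights, for f and e respectively, of a route across this 21-point cell from (0,0) to (6,1). They are the barriers for the first layer and for each later layer.

The shell may also run m ≥ 2 layers ahead before the core follows. We therefore put, with L = ∞ in Eq. (5),

$$N_m=\max\Big\{\max_{n\le6m}U(n,0),\;U(6m,1)\Big\}\quad(m\ge2),\qquad \Gamma_m=\max\{N_m,\;w_m+P\}\quad(m\ge1).\tag{7}$$

For h ≥ 0 we have P ≤ N_m, because e ≤ f and e(6,1) ≤ 0.

Each Γ_m is nonincreasing in h ≥ 0, and strictly decreasing where it is positive. Indeed, apart from U(0,0) = 0, all energies entering it decrease strictly with h, except f(0,θ) when ε = −1. Those points can be bypassed through (1,0), since f(1,0) ≤ f(1,θ) when v ≤ 0.

### 2.3. Switching fields

With the core frozen, and a gain s per reversed spin, the barrier of the shell is

$$\Phi(s)=\max_{n\le7}\,[a\,p(n)-sn]=\max\{0,\;3a-s,\;7a-5s,\;8a-7s\}.$$

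Define

$$x_S=\max\Big\{0,\;3a-W,\;\frac{7a-W}{5},\;\frac{8a-W}{7}\Big\},\qquad x_C=\max\{0,\;b-W\},\tag{8}$$

$$h_S^\pm=\frac{x_S\pm g}{4},\qquad h_C^\pm=\frac{x_C\pm6g}{2},\qquad h_J=\inf\{h>0:\ \Gamma_m(h)<W\text{ for some }m\}.\tag{9}$$

The superscript + marks a reversal opposed by the interface, and − a reversal assisted by it. At h_J the core and shell can reverse jointly.

**Lemma 3.** *Freeze the core uniformly, and let s be the field and interface energy gained by reversing one shell spin. The unreversed shell is stable if s < x_S. The reversed shell is attracting if s > x_S, and also for a nonuniform frozen core if every gain exceeds x_S. The same holds for the core in a frozen shell, with x_C in place of x_S.*

**Lemma 4.** *Let 0 ≤ h < h_S⁺, and also h < h_C⁺ if ε = 1. For all large L:*

*(a) if Γ_m > W for every m, the empty state is stable;*

*(b) if h > 0 and Γ_m < W for some m, the full state is attracting.*

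*For ε = −1, the length needed in (a) is uniform on compact sets of such fields.*

By the monotonicity of Γ_m, the hypothesis of (a) holds for h < h_J and that of (b) for h > h_J.

## 3. Results and discussions

### 3.1. Hysteresis behaviors

Write (±,±) for the uniform states S = ±2, σ = ±1, with the shell listed first.

**Theorem 1.** *Assume (2). Fix W, and fix a field h other than the switching fields below. For all sufficiently large L, in the limit (3), the state at h on the ascending branch is given with probability tending to one by the following rules.*

*(F) Let r > 0 and h₀ = min{h_J, h_S⁺, h_C⁺}. The shell reverses at max{h₀, h_S⁻}, and the core reverses at max{h₀, h_C⁻}.*

*(A1) Let r < 0 and h_C⁻ < h_S⁻, and put h₀ = min{h_J, h_S⁺}. Then*

$$(-,-)\xrightarrow{h_C^-}(-,+)\xrightarrow{h_0}(+,-)\xrightarrow{h_C^+}(+,+)\qquad\text{if }h_0<-h_C^-,$$

$$(-,-)\xrightarrow{h_C^-}(-,+)\xrightarrow{h_0}(+,+)\qquad\text{if }h_0>-h_C^-.$$

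*(A2) Let r < 0 and h_S⁻ < h_C⁻. Then*

$$(-,-)\xrightarrow{h_S^-}(+,-)\xrightarrow{h_C^+}(+,+).$$

**Proof.** We begin with two tools.

*Comparison.* Heat-bath dynamics with ferromagnetic couplings preserves the order of occupancies [12]. Freezing one sublattice full, or empty, therefore bounds the other from above, or below. By Lemmas 1 and 3, for either sign of r, the shell is negative below h_S⁻ and positive above h_S⁺. The core is negative below h_C⁻ and positive above h_C⁺.

*Core reversal.* Suppose that on a compact field interval the shell is in a given uniform state with probability tending uniformly to one. Suppose also that the core then has gain s > x_C. Cut the interval into unit time slots, whose number is of order τ. By Markov's inequality, with probability tending to one at least half of them begin with that shell state.

In such a slot, consider the event that the only updates are those of the core spins, in order, each taking the reversed value. Only the first update can be uphill. The event therefore has conditional probability at least c_L e^{−β max(0,b−s)}, with c_L > 0. Since max(0,b−s) < W, it occurs in some slot with probability tending to one.

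*Case (F).* The state (−,−) is the unique ground state for h < 0. Lemma 4(a) makes it stable at any field in [0,h₀). It is then stable at all lower fields too, since E decreases with h. Together with comparison, this excludes any earlier reversal than stated.

If h_J < min{h_S⁺, h_C⁺}, Lemma 4(b) gives (+,+) just above h_J, and this ground state persists. If h₀ = h_S⁺, the shell reverses there by comparison. Once h also exceeds h_C⁻, the state (+,+) is attracting: reverse first the shell and then the core by Lemma 3. The case h₀ = h_C⁺ is symmetric.

*Ground states for r < 0.* Minimizing each layer gives the unique ground states (−,−), (−,+), (+,−) and (+,+), in this order, separated by the fields −3g, 0 and 3g.

*The last step for r < 0.* For h > g/4, setting every shell spin to +2 lowers the energy of any configuration with a different shell. Lemma 3 therefore extends the stability of (+,−) to all of 0 < h < h_C⁺. For h > g/4, comparison also keeps a positive shell positive. Core reversal then produces (+,+) just above h_C⁺.

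*Case (A1).* For h ≥ 0, Eq. (5) gives U(n,c) ≥ a p(n) − (u+g)n. Thus Γ_m ≥ Φ(u+g), and h₀ ≥ h_S⁻. Core reversal produces (−,+) just above h_C⁻. This is the empty state, and it persists up to h₀ by Lemmas 1 and 4(a).

If h₀ < −h_C⁻, then (+,−) is attracting just above h₀. This follows from Lemma 4(b) if h_J < h_S⁺, and otherwise from Lemma 3 applied to the shell and then the core. The last step completes the branch.

If h₀ > −h_C⁻, comparison with a shell frozen at +2, started just below h₀, keeps the core positive. Lemma 4(b) then excludes h_J < h_S⁺. So h₀ = h_S⁺, and the shell reverses there.

*Case (A2).* Here h_C⁻ > −g/4, so x_C > 0 and W = b−6g−2h_C⁻ < b−11g/2.

For −g/2 ≤ h < h_C⁻, any change of a negative core costs at least b−6g−2h > W, whatever the shell does. For a change to σ = 0 this uses 2D ≥ b. With probability tending to one the core does not move at all, and the shell reverses at h_S⁻ by Lemma 3.

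For |h| < g/4 we have Γ_m(|h|) ≥ w₁ = 6a+b−22|h| > W. By Lemma 4(a) and spin reversal, (+,−) is stable on (−g/4, 0]. The last step completes the branch. ∎

#### 3.1.1. The effects of the temperature

**Corollary 1.** *The loops of Theorem 1 are open if and only if*

$$W<W_B=64J_S+2J_C+12|J_1|.\tag{10}$$

**Proof.** At h = 0, every route across the cell meets k = 3, where e ≥ 2a+3g. The order "three shell spins, core, three shell spins" attains this value. Hence w_m+P = 8a+b+3g = W_B. Since f ≤ e+6a+b, we get Γ₁(0) = W_B ≤ Γ_m(0).

Near h = 0 only finitely many m matter, because N_m ≥ 6m|x| for m ≥ 2. So h_J > 0 exactly when W < W_B, and Theorem 1 then gives nonzero remanence. For W ≥ W_B we have x_S = x_C = h_J = 0, and both branches follow the ground state. ∎

The loop thus closes at the rate-dependent blocking temperature T_B ≃ W_B/ln τ. In EFT it closes at a fixed critical temperature.

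**Corollary 2.** *Let J_C = 1, r = 1, Δ_S = 0 and D ≥ 1, which includes Fig. 2 of Ref. [1]. The loop is square, with M_T = ±13/7 and coercive field*

$$h_c=\max\Big\{0,\;\frac{28-W}{4},\;\frac{52-W}{12},\;\frac{78-W}{38}\Big\}.\tag{11}$$

**Proof.** Here a = 8, b = 2 and g = 4. Since U(n,1) < U(n,0) for n ≥ 6, completing each ring before its core spin shows that Γ₁ ≤ N_m for m ≥ 2. We claim that

$$\Gamma_1=\max\{0,\;28-4h,\;52-12h,\;78-38h\}.\tag{12}$$

The order used in Corollary 1 passes through the following energies:

- first layer: 28−4h, 40−8h, 52−12h, 54−14h, 58−18h, 62−22h, 50−26h;
- second layer: 70−30h, 74−34h, 78−38h, 78−40h, 74−44h, 70−48h, 50−52h.

This proves the upper bound in (12). For the lower bound, every route must make each passage below at some level θ. The entries are energies met in doing so.

| Range | Passage | θ = 0 | θ = ½ | θ = 1 |
|---|---|---|---|---|
| 0 ≤ h ≤ 1 | layer 2, k = 2 → 3 | 78−38h | 78−35h+D | 82−36h |
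| 1 ≤ h ≤ 3 | layer 1, k = 2 → 3 | 52−12h | max(45−9h, 53−13h)+D | 50−10h |
| 3 ≤ h ≤ 7 | layer 1, k = 0 → 1 | 28−4h | 37−5h+D | 46−6h |

In each row the θ = 0 entry is smallest, which proves (12). For h ≥ 1 we have Γ₁ ≤ Φ(x), so h_J ≤ h_S⁺ ≤ 7 < h_C⁺. Also h_C⁻ < 0, and h_J ≥ h_S⁻ because Γ₁ ≥ Φ(u+g). Rule (F) now gives (11). ∎

The kinks of (11), at W = 16 and W = 40, mark changes of the critical nucleus. It consists first of one shell spin, then of three, and finally of a whole layer plus three shell spins.

#### 3.1.2. The effects of the crystal field

Under (2), D enters the switching fields only through the level θ = ½ of Eq. (6), that is, through a single core spin resting at σ = 0. In Corollary 2 it drops out altogether.

The threshold D ≥ 1 is sharp for the barrier (12). Take h = 5 and 0 ≤ D < 1. Move an end spin of the shell to 0, reverse a ring neighbor, complete the first reversal, and reverse the next spin of the ring. The energies are 4+4D, 4+4D, 0 and −8. The barrier is therefore below the value 8 given by (12).

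#### 3.1.3. The effect of ferromagnetic and antiferromagnetic interlayer coupling

The loop shapes can be read from Theorem 1.

* **Two-step loops.** For r > 0, core and shell switch separately exactly when h_S⁻ > h_C⁺ or h_C⁻ > h_S⁺. Equivalently, |x_S − 2x_C| > 52J₁. Otherwise the loop is square.
* **Triple loops.** For r < 0, three separated loops occur exactly in case (A1) with 0 < h₀ < −h_C⁻ and W < 2J_C. The side loops are centered at ±12|J₁| and have width 2J_C − W.
* **Negative remanence.** The ascending branch has M_T > 0 before h reaches zero exactly when r < 0, 2x_C − x_S > 44|J₁| and x_S < 4|J₁|.

For example, take J_C = 1, r = −1, Δ_S = 0 and D ≥ 1. There are three loops for W < 2, one for 2 ≤ W < 78, and none for W ≥ 78. Negative remanence occurs at J_C = D = W = 1, r = −0.01, Δ_S = −0.99.

### 3.2. Compensation behaviors

Now let h = 0, J₁ = −j < 0 and D ≥ 0, with T arbitrary. Break the symmetry by fixing the first core spin at +1. Write m_C = M_C and m_S = −M_S for the Gibbs averages, so that 7M_T = m_C − 6m_S.

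Let F(z) be the mean of one isolated shell spin in a field z, and let κ = sup F′.

**Theorem 2.** *For every L, J_C and T,*

$$F(j)\,m_C\le m_S,\qquad (1-4\kappa J_S)\,m_S\le\kappa j\,m_C.\tag{13}$$

*Consequently M_T changes sign as T increases. For D = 0 all of its zeros satisfy*

$$11.9\,|J_1|<T_{\rm comp}\le12\,|J_1|+8J_S.\tag{14}$$

*For D > 0 the same holds with the upper bound doubled.*

**Proof.** Reverse all shell spins, so that the system is ferromagnetic. The pinned measure stochastically dominates the symmetric unpinned one [12]. Every odd increasing function therefore has nonnegative mean, and m_C ≥ 1/L.

Let σ be the core neighbor of a shell spin S. Without pinning, the means of S given σ = 1, 0, −1 are ρ, 0, −ρ. Deleting all other bonds shows that ρ ≥ F(j), by Griffiths' inequality [13]. Pinning can only raise these conditional means. Hence ⟨S⟩ ≥ F(j)⟨σ⟩, which gives the first inequality.

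Callen's identity [14] reads ⟨S⟩ = ⟨F(Z)⟩, where Z = J_S ΣS′ + jσ is the local field. The function κZ − F(Z) is odd and increasing, so ⟨S⟩ ≤ κ⟨Z⟩. Summing over the shell gives the second inequality.

For D = 0, F is a Brillouin function and κ = 2/T. At t = j/T = 1/11.9,

$$F(j)=\frac{2\sinh t+4\sinh2t}{1+2\cosh t+2\cosh2t}\ge\frac{10t}{5.04}>\frac16.$$

So M_T < 0 for T ≤ 11.9j. The second inequality gives M_T > 0 whenever κ(4J_S+6j) < 1. Continuity in T yields a zero and the bounds (14). For D > 0, Griffiths' inequality shows that F(j) is larger, while κ ≤ 4/T. ∎

For J_S ≪ |J₁|, Eq. (14) locates T_comp to about one percent.

When J_C is large, this cancellation is between macroscopic moments. For D = 0, the isolated pinned core is fully aligned with probability at least (1+3e^{−J_C/T})^{−L}, as one sees by bounding the row sums of its transfer matrix. Griffiths' inequality then gives m_C ≥ 1 − 6Le^{−J_C/T}.

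The same method applies within EFT. Its equations are Callen's identities for Eq. (1), averaged over independent neighbors.

**Proposition.** *Let D = 0 and 11.9(j − 8J_S) ≥ (2/3)(2J_C + j). Then the EFT solution obtained by iteration from the ordered state has no compensation point.*

**Proof.** Iteration preserves the property that each one-site distribution stochastically dominates its mirror image. Odd increasing functions again have nonnegative mean.

Suppose that m_C = 6m_S > 0. The spin-1 Brillouin function has slope at most 2/(3T), so m_C ≤ (2/(3T))(2J_C m_C + 6j m_S). This gives T ≤ (2/3)(2J_C+j).

Let Y = J_S ΣS′, so that |Y| ≤ 8J_S. Averaging F(Y+jσ) over σ gives ½m_C[F(j+Y)+F(j−Y)] plus an odd increasing function of Y. Therefore m_S ≥ F(j−8J_S)m_C > m_C/6, a contradiction. ∎

At r = −0.3, Δ_S = −0.99 and D = 0, the hypothesis reads 2.618 ≥ 23/15. These are the parameters of Fig. 6(d) of Ref. [1], labeled N-type in its caption and P-type in its text. The N-type label, which requires a compensation point, cannot be correct.

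## 4. Summary and conclusion

We have determined the low-temperature hysteresis loops of the mixed spin-1 and spin-2 HIN from its stochastic dynamics. The result gives the dependence on sweep rate, the blocking threshold (10) and the boundaries between loop shapes. We have also proved that a wire with a pinned core has a compensation point, and bounded its position.

Theorem 1 is a statement about the limit (3) at fixed large length, where reversal starts at a free end. It does not describe an infinite wire, or the boundary cases in which its strict inequalities become equalities. Crystal fields below (2), including those of Figs. 3–5 of Ref. [1], remain open. Uniqueness of the compensation temperature is not proved.

## Appendix

### A. Proof of Lemma 1

Let μ_t be the law of the process, π_t the Gibbs measure at the current field, and q_t = π_t/π_t(η). The time derivatives of ln π_t and ln q_t are at most βC/τ in modulus, with C = 26L.

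(a) Fix a field in the interval. Let V be the set reachable from η with H ≤ H(η)+W. For some δ > 0, H − H(η) is at least 3δ on V∖{η}, and at least W+3δ on the outer boundary of V. Restrict to a field interval of length δ/C around this field.

The instantaneous forward operator annihilates q_t. So e^{βC(t−s)/τ}q_t is a supersolution of the master equation. For a start in η at time s, this gives μ_t ≤ e^{βδ}q_t.

Thus V∖{η} has probability O(e^{−βδ}). By detailed balance, the flux out of V is O(e^{−β(W+δ)}), and its integral over a time of order τ vanishes. Finitely many such intervals cover the given one.

(b) This is the method of Holley and Stroock [15]. Near the given field, every ξ has a path to η that rises by at most some W′ < W. Insert into each step the optimal value of the spin being changed. Every step then has conductance at least π(ξ)e^{−βW′}/5.

Applying the Cauchy–Schwarz inequality along these paths to Var φ ≤ Σπ(ξ)[φ(ξ)−φ(η)]² gives a spectral gap γ ≥ c_L e^{−βW′}. The quantity χ = Σμ_t²/π_t − 1 obeys

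$$\dot\chi\le-2\gamma\chi+(\beta C/\tau)(1+\chi).$$

Initially χ ≤ e^{O(β)}, while γτ grows exponentially in β. Hence χ → 0 after any fixed field increment. Finally π_t(η) → 1. ∎

### B. Proof of Lemma 2

(a) Suppose that R rings and K shell columns contain both signs. Then at least 2R+K shell bonds are broken. We check that 2R+K ≥ p(n).

- If there is both a full ring and an empty ring, then K = 6, and R ≥ 1 unless 6 divides n.
- If there is neither, then 2R = 2L ≥ 8.
- Otherwise, by symmetry, assume that there is an empty ring but no full one. Then n ≤ RK. If R = 1, then n = K and 2R+K = p(n). If R ≥ 2 and 2R+K < 8, then (R,K) is (2,1), (2,2), (2,3) or (3,1). The values of 2R+K are 5, 6, 7, 7, while p(n) is at most 4, 6, 7, 5.

For a core without zeros, at least |n−6c| interface bonds are broken. With zeros, the interface energy is the mean of its values with all zeros rounded up and with all zeros rounded down. Convexity of |n−6c| in c gives the required bound.

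The core bonds cost at least b/2 if c = ½ or L−½. They cost at least b if 1 ≤ c ≤ L−1, since the core then contains both signs or at least two zeros. A half-integer c requires a zero, which costs D. This proves (a).

(b) Take a path with E ≤ W from the empty state to another state with E ≤ 0. The energy is strictly concave in each spin. We can therefore extend the path downhill until all spins are extremal, and the endpoint is still not the empty state.

*Removing intermediate shell values.* As a function of one shell occupancy θ,

$$E=A+\lambda\theta+16D\theta(1-\theta).$$

Setting θ = 0 does not raise E if λ ≥ −16D(1−θ). Setting θ = 1 does not raise E if λ ≤ 16Dθ. A move of another spin changes λ by at most max{16J_S, 8|J₁|} ≤ 16D. So one of the two replacements works at both ends of that move.

Make this replacement for every such move, and join consecutive moves by flipping the chosen spin when necessary. Repeating this for each shell site gives a path on which all shell spins are ±2.

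*Making the path increasing.* We use the argument of Bienstock and Seymour [16]. Consider sequences X₀, …, X_M of fixed length, with shell spins ±2 and E ≤ W, that run from the empty state to a nonempty state with E ≤ 0. Allow each step to raise at most one occupancy and to lower any number. Choose a sequence minimizing first ΣE(X_i) and then the summed occupancy.

Replacing X_i by X_{i−1}∨X_i respects the step rule, so E(X_{i−1}∨X_i) ≥ E(X_i). By (4), E(X_{i−1}∧X_i) ≤ E(X_{i−1}). Replacing X_{i−1} by X_{i−1}∧X_i also respects the rule. Minimality forces X_{i−1} ≤ X_i.

*Projection.* Map this increasing path to (n,c) and use (a). The only step not allowed in a route is c−½ → c+½ with c an integer. We may insert (n,c) into it, because

$$U(n,c-\tfrac12)+U(n,c+\tfrac12)-2U(n,c)\ge2D-b/2\ge0.\qquad∎$$

### C. Proof of Lemma 3

For s < 0 the unreversed state is the unique ground state. Let s ≥ 0.

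For the shell, intermediate values are removed as in Appendix B, and then E ≥ a p(n) − sn. If s < x_S, then Φ(s) > W. This maximum is attained at n = 1 when s ≥ a. When s < a, the energies at 1 ≤ n ≤ 7 are all positive. In both cases the state is stable.

Now let s > x_S. From any configuration, first move all spins downhill to extremal values, obtaining Y. Let X_n be the ring-by-ring configurations, and let n′ be the size of X_n∧Y. By (4),

$$E(Y\vee X_n)-E(Y)\le a[p(n)-p(n')]-s(n-n')\le\Phi(s)<W.$$

Here p(n) ≤ p(n′)+p(n−n′). This holds because p is the least number of broken bonds, and the two sets can be placed at opposite ends of the wire. Larger gains only lower the left side.

For the core, if 0 ≤ s < x_C, every first move costs at least b−s > W, since 2D ≥ b. If s > x_C, make the spins extremal and reverse them in order from one end. Only the first reversal can cost energy, and it costs at most b−s. ∎

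### D. Proof of Lemma 4

The assumption h < h_S⁺ means that x < x_S. Hence

$$x<0\quad\text{or}\quad\Phi(x)>W.\tag{15}$$

The second alternative always holds if x_S > 0. If x_S = 0, then x stays away from zero on compact sets of fields.

Put α = b−6g−v. The core increment U(n,1) − U(n,0) = b+6g−v−2g min(n,6) is at least α, and equals α for n ≥ 6.

**The case v ≥ 6g.** Here ε = 1, and h < h_C⁺ gives f(0,1) > W. Also x ≥ 11g, so Φ(x) > W.

A route of height at most W along c = 0 is confined to n = 0 if x ≥ a, to n ≤ 4 if a/2 ≤ x < a, and to n ≤ 6 if x < a/2. At these points f(n,0) ≥ xn/2 ≥ 2gn. Therefore

$$f(n,1)=f(0,1)+f(n,0)-2gn>W.$$

The core increment is at most b ≤ 2D, so f(n,½) ≥ f(n,1) as well. No core step is possible. The empty state is stable and every Γ_m exceeds W, which proves the lemma in this case.

From now on v < 6g. For an integer i ≥ 1, and L large depending on i, Eq. (5) gives

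$$U(n,c)\ge U(n,i)\quad\text{if }c\ge i\ge n/6,\quad\text{or if }1\le c\le i\le n/6\text{ and }v\ge-6g.\tag{16}$$

**Part (a).** Suppose that the empty state is not stable, and take the route of Lemma 2(b). We show that some Γ_m ≤ W.

*Step 1: the route ends with n ≤ 6.* By (16) we may replace c by min(c,1). The route then ends at a point (k,θ) with f(k,θ) ≤ 0, and necessarily k ≥ 1.

If α > 0, all core increments are positive. Then f(1,0) ≤ W and f(k,0) ≤ 0. This forces x ≥ a and Φ(x) ≤ W, contrary to (15).

So α ≤ 0. By concavity the route continues downhill to (6,θ), and then to (6,1). Thus N₁ ≤ W and w₁ ≤ 0, which give Γ₁ ≤ W.

*Step 2: the route reaches n = 7.* We find an m such that N_m ≤ W and the route leaves n = 6m with c ≥ 1, or ends there with c ≥ 1.

If it leaves n = 6 with c ≥ 1, take m = 1 and use (16). If it does not and α ≤ 0, raise c to at least 1 at all points with n ≥ 6, inserting one step at n = 6. This does not increase the height, and again m = 1.

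The remaining case has α > 0. Then U(n,0) ≤ W for every n reached with c < 1, so Φ(x) ≤ W, and x < 0 by (15). These points have positive energy, apart from the origin, and satisfy n ≤ W/|x|. The route must therefore step to c = 1 at some n₁ with 7 ≤ n₁ ≤ W/|x|.

If 6 does not divide n₁, then U(n,1) ≤ U(n₁,1) for 6 ≤ n ≤ n₁, and the previous modification gives m = 1. If n₁ = 6m, then N_m ≤ W by definition. In this case |v| < g/2, so both parts of (16) apply.

*Step 3: the next layer.* If w_m ≤ 0, then Γ_m = N_m ≤ W. Otherwise map each subsequent point with n ≤ 6m+6 to k = n−6m and to θ = c−m, truncated to [0,1]. By (16), U ≥ w_m + e(k,θ).

The image either reaches k = 6 or ends where e(k,θ) < 0 ≤ e(0,θ). In the second case concavity continues it downhill to k = 6. Adjoin the endpoints (0,0) and (6,1), where e ≤ 0. This shows that w_m+P ≤ W, and hence Γ_m ≤ W.

The length required depends only on bounds for m and 1/(6g−v). This gives the stated uniformity.

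**Part (b).** If v ≤ −6g, then x > 0 and U(n,c) ≥ U(n,0), so Γ_m ≥ Φ(x) > W. Hence |v| < 6g. The point (6,1) is then the unique minimum of e, and the full state is the unique ground state.

*Tight routes.* Call a route for φ ∈ {e,f} *tight* if φ(z′) ≥ min{0, φ(z)} whenever z is on the route and z′ ≤ z. By concavity it suffices to test the corners of the rectangle below z = (k,θ). Since φ(0,θ) ≥ 0, only the corner (k,0) matters.

That corner is nonnegative for f if x ≤ a, and for e if x ≤ 0. It is also harmless if the route enters k = 1 at a level θ₁ with φ(1,θ₁) < φ(1,0). In that case φ(k,θ) < φ(k,0) at all later points, by Eq. (6).

- If m = 1 and x > a, then f(1,0) = Φ(x) > W > N₁. An optimal route for f therefore enters k = 1 in this way.
- If x > 0 and an optimal route for e does not enter in this way, then P ≥ max{0, e(1,0)}. The route "whole ring, then core" is then optimal, and it is tight.

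So e has a tight optimal route, and so does f when m = 1.

*Nucleation.* We superimpose a reference path on an arbitrary configuration, as in [17]. First move all spins downhill to extremal values, obtaining Y. Let X run through the configurations of a route to (6m,m). By (4) and Lemma 2(a),

$$E(Y\vee X)-E(Y)\le U(z)-U(z'),\tag{17}$$

where z and z′ ≤ z are the coordinates of X and X∧Y.

For m = 1 use the tight route. The right side of (17) is then at most N₁, and at the end it is at most max{0,w₁}.

For m ≥ 2 we have Φ(x) ≤ N_m < W, so x < 0. Reverse 6m shell spins and then m core spins. While c = 0, U(z′) ≥ 0. At z = (6m,c) we have U(z′) ≥ min{0,w_c}. This follows from Eq. (5) if z′ has at least six shell spins, and by concavity otherwise. Moreover,

$$U(6m,c)\le U(6m,1),\qquad U(6m,c)-w_c=6(m-c)|x|\le U(6m,0).$$

So the right side of (17) is at most N_m, and at the end it is at most max{0,w_m}.

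*Growth.* Fill the remaining layers one at a time along the tight route for e. The preceding layer is full. Raising an occupancy therefore gains at least as much on the backward axial bond as it loses on the forward one, and the energy change is at most that of an isolated layer.

Inequality (17) for this layer, with e in place of U, shows that the energy rises by at most P. When the layer is complete, the energy is no higher than when it was begun.

The whole path thus rises by at most max{N_m, max(0,w_m)+P} = Γ_m < W. ∎
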